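\documentclass{amsart}
\usepackage{amssymb,latexsym}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\K}{{\bf k}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\op}{{\rm op}}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Weyl}{Weyl}

\begin{document}
\title{Diagram algebras and deformation complexes for $E_n$-algebras}
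\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a field of characteristic zero, a single $E_n$-algebra is associated to every diagram of $E_n$-algebras, for all $n\geq 1$ and all indexing
$\infty$-categories. The Hochschild complexes of the diagram and of this algebra are proved to be equivalent $E_{n+1}$-algebras, and so are their
deformation complexes, the second one being taken relative to a fixed base. For a morphism of associative algebras one recovers the comparison
with the triangular diagram algebra. For $n\geq 2$ triangular matrices are replaced by the Weyl $n$-algebra of an infinite chain of affine spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The subject of this paper is the replacement of a diagram of algebras by one algebra with the same Hochschild complex. In \cite{Bor} Borisov puts
a $\mathcal G_\infty$-structure, that is an $E_2$-structure, on the deformation complex of a morphism $A\rightarrow B$ of dg associative algebras
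in characteristic zero, and compares it with the structure belonging to the diagram algebra
\begin{equation}\label{Matrices}
    \begin{pmatrix}A&0\\ B&B\end{pmatrix}.
\end{equation}
We extend this comparison from associative algebras to $E_n$-algebras for every $n$, and from morphisms to all homotopy coherent diagrams.

Write $Z$ for the $E_n$-Hochschild complex and $\Def$ for the deformation complex. For every small $\infty$-category $I$ we construct a functor
$D$ from $I$-diagrams of $E_n$-algebras to $E_n$-algebras, with equivalences
    $$Z(\cA)\simeq Z(D\cA),\qquad\Def(\cA)\simeq\Def(D\cA/D\K)$$
of unital and of non-unital $E_{n+1}$-algebras respectively. Moreover $D$ is fully faithful as a functor to algebras under $D\K$, and it
identifies the dg Lie algebras of the two deformation problems (theorem \ref{Main}). No condition is put on the shape, the size or the grading
of the diagram.

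The earlier comparison theorems known to us are for $n=1$. The isomorphism on cohomology is due to Gerstenhaber and Schack (\cite{GS1},
\cite{GS2}), and it is extended to prestacks in \cite{LV}, \cite{DL}. Higher operations on the complex of a diagram are constructed in \cite{Haw},
and an explicit $E_2$-structure in \cite{CH}. For general $n$ the existence of the $E_{n+1}$-structure is the higher Deligne conjecture
(\cite{HA} section 5.3, \cite{Fr}, \cite{GTZ}), and we use Lurie's solution of it. Centers of structure sheaves, and the relation of centers to
deformations, are studied in \cite{Fa1}, \cite{Fa2}. What is new here is the diagram algebra for $n\geq 2$. We know of no previous construction
of it, even for a single morphism.

Formula (\ref{Matrices}) has no direct analog, because for $n\geq 2$ every idempotent in the cohomology of an $E_n$-algebra splits that algebra
into a product. We proceed as follows. The algebra (\ref{Matrices}) is $A\times_B(B\otimes\Lambda)$, where $\Lambda$ is the algebra of triangular
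matrices over $\K$. The properties of $\Lambda$ that matter are that $\Lambda\rightarrow\K$ is a localization, and that the derived bimodule maps
from $\Lambda$ and from $\K$ to $\Lambda$ are $\K$ and $0$. We axiomatize these properties in the notion of a frame, and show that any frame
produces diagram algebras.

To find a frame for $n\geq 2$ we take functions on a shifted cotangent bundle. Localizations are then given by open subsets of the base, and
module maps between them compute the cohomology of pairs. So we need an acyclic space with a closed subset, such that the subset and its
complement are both acyclic. The origin in $\mathbb A^m$ fails only because of the class of the sphere $S^{2m-1}$. We let $m$ grow along an
infinite chain of affine lines, and this class disappears in the limit.

Section \ref{SectionComparison} is formal. In subsection \ref{SubCenters} we recall centers and define deformation complexes. In subsection
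\ref{SubShape} we introduce comparison functors and reduce all shapes to one poset. In subsection \ref{SubFrames} we obtain a comparison functor
from a frame.

Section \ref{SectionDiagram} constructs the frames: for $n=1$ in subsection \ref{SubMatrices}, and for $n\geq 2$ in subsections \ref{SubWeyl} and
\ref{SubChain}. In subsection \ref{SubMain} we prove the main theorem, and show that for $n\geq 2$ a morphism of ordinary algebras need not have
an ordinary diagram algebra.

\textbf{Notation}
    Throughout, $\K$ is a field of characteristic zero, $\cV$ is the derived $\infty$-category of $\K$, and $\Alg$ is the $\infty$-category of
    unital $E_n$-algebras in $\cV$. Grading is cohomological. Limits, tensor products and $\Hom$ are derived. We write $\cV^I$, $\Alg^I$ for the
    categories of $I$-diagrams, with the objectwise tensor product, and $\K$ also for the constant diagram. For a functor $\phi$, restriction and
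    right Kan extension along it are $\phi^*$ and $\phi_*$.

    We put $\N=\{1,2,\dots\}$ and $[N]=\{1,\dots,N\}$. The poset of finite subsets of $\N$, ordered by inclusion, is denoted by $P$.

\section{Centers and comparison functors}\label{SectionComparison}
\subsection{Centers and deformation complexes}\label{SubCenters}$\quad$\\
This subsection collects the facts about $E_n$-algebras that we use.

For $\cA\in\Alg^I$ let $\Mod_\cA$ be the category of operadic $\cA$-modules (bimodules, if $n=1$), with mapping complexes $\Hom_\cA$. It is a
stable presentable $E_n$-monoidal category with unit $\cA$. Limits and colimits in it are those of the underlying objects, and the tensor product
is, on underlying objects, the relative tensor product over $\cA$ (\cite{HA} section 3.4.3, theorems 3.4.4.2, 5.1.3.2). Algebras in $\Mod_\cA$
are algebras under $\cA$, and modules over such an algebra are the same whether formed in $\Mod_\cA$ or in $\cV^I$. Modules over the unit of an
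$E_n$-monoidal category are just its objects (\cite{HA} 3.4.1.7, 3.4.1.9, 3.4.2.1).

\begin{definition}
    The \underline{centralizer} $Z(\cA,\cB)\in\Alg$ of a morphism $\cA\rightarrow\cB$ in $\Alg^I$ is the object representing the functor
    $C\mapsto\Map_{\cA/}(C\otimes\cA,\cB)$ on $\Alg$. The \underline{center}, or Hochschild complex, of $\cA$ is $Z(\cA):=Z(\cA,\cA)$.
\end{definition}
Centralizers exist, since one can apply $\lim_I$ to the centralizers formed in $\cV^I$, and the underlying complex of $Z(\cA,\cB)$ is
$\Hom_\cA(\cA,\cB)$ (\cite{HA} 5.3.1.15, 5.3.1.30). The center is the final monoid in $\Alg$ acting on $\cA$. An action of a monoid $C$ is final
if and only if $C\otimes\cA\rightarrow\cA$ exhibits $C$ as the centralizer of the identity (\cite{HA} 5.3.1.8). Monoids in $\Alg$ are
$E_{n+1}$-algebras (\cite{HA} 5.1.2.2), and this is the $E_{n+1}$-structure on $Z(\cA)$. There is a natural fiber sequence
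\begin{equation}\label{Francis}
    R\Der(\cA,\cB)[-n]\rightarrow Z(\cA,\cB)\rightarrow{\lim}_I\cB,
\end{equation}
where $R\Der$ is the complex of derived derivations (\cite{Fr}, \cite{HA} 7.3.5.1).

A morphism $g:\cA_0\rightarrow\cA$ is itself a diagram on $\Delta^1\times I$, which we denote by $[g]$. The description of mapping spaces in a
category of arrows gives
\begin{equation}\label{Arrow}
    Z([g])\simeq Z(\cA_0)\times_{Z(\cA_0,\cA)}Z(\cA).
\end{equation}
An action on $[g]$ restricts to an action on $\cA_0$, so the first projection is a morphism of $E_{n+1}$-algebras.
\begin{definition}
    The \underline{deformation complex} $\Def(\cA/\cA_0)$ is the fiber of $Z([g])\rightarrow Z(\cA_0)$, as a non-unital $E_{n+1}$-algebra. We put
    $\Def(\cA):=\Def(\cA/\K)$.
\end{definition}
By (\ref{Francis}) and (\ref{Arrow}), $\Def(\cA/\cA_0)[n]$ is the complex of derived derivations of $\cA$ relative to $\cA_0$. For $n=1$ and
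$\cA=(A\rightarrow B)$, the complex $\Def(\cA)$ is
    $$C^{>0}(A,A)\oplus C^{>0}(B,B)\oplus C^{>0}(A,B)[-1],$$
the usual deformation complex of a morphism, and $Z(\cA)$ is the same complex with the Hochschild cochains of arity zero included.

\subsection{Change of shape}\label{SubShape}$\quad$\\
Here we single out a class of functors that preserve centers, and use it to pass from an arbitrary $I$ to the poset $P$.

Each $\Alg^I$ is tensored over $\Alg$. A functor $F:\Alg^I\rightarrow\Alg^J$ is \underline{lax linear} if it is a lax morphism of categories
tensored over $\Alg$. Thus it has coherent maps $C\otimes F\cA\rightarrow F(C\otimes\cA)$, and it turns an action of a monoid on $\cA$ into an
action on $F\cA$. Restriction functors, and tensoring with a fixed diagram, are linear. Hence the right adjoints $\phi_*$ are lax linear
(\cite{HA} 7.3.2.7). All our functors are composites of these three kinds.

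\begin{definition}
    A lax linear functor $F$ is a \underline{comparison functor} if for all $C\in\Alg$ and $\cA,\cB\in\Alg^I$ the induced map
    \begin{equation}\label{Comparison}
        \Map(C\otimes\cA,\cB)\rightarrow\Map_{F\K/}(C\otimes F\cA,F\cB)
    \end{equation}
    is an equivalence.
\end{definition}
\begin{lemma}\label{Preserve}
    A composite of comparison functors is a comparison functor. A comparison functor $F$ induces equivalences
        $$Z(\cA,\cB)\simeq Z(F\cA,F\cB),\quad Z(\cA)\simeq Z(F\cA),\quad\Def(\cA/\cA_0)\simeq\Def(F\cA/F\cA_0)$$
    of $E_n$-algebras, of $E_{n+1}$-algebras and of non-unital $E_{n+1}$-algebras respectively.
\end{lemma}
\textbf{Proof:}
    Let $\cA$, $\cB$ be diagrams under $\cA_0$. Restriction maps (\ref{Comparison}) to the equivalence
    $\Map(\cA_0,\cB)\simeq\Map_{F\K/}(F\cA_0,F\cB)$. Taking fibers we get
    \begin{equation}\label{Relative}
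        \Map_{\cA_0/}(C\otimes\cA,\cB)\simeq\Map_{F\cA_0/}(C\otimes F\cA,F\cB).
    \end{equation}
    Applied to the second of two composable functors, this proves the first claim. For $\cA_0=\cA$ it says that $F$ preserves centralizers. In
    particular the action of the monoid $Z(\cA)$ on $F\cA$ exhibits it as the centralizer of the identity, hence as the center.

    Applying $F$ to arrows we obtain a morphism of $E_{n+1}$-algebras $Z([g])\rightarrow Z([Fg])$ over $Z(\cA_0)\simeq Z(F\cA_0)$. By
    (\ref{Arrow}) it is an equivalence, and the last claim follows on passing to fibers.
$\blacksquare$

Let $A\in\Alg$ and $x\in H^0(A)$. For a left $A$-module $M$ let $x^{-1}M$ be the colimit of the complexes
$M\overset{x}{\rightarrow}M\overset{x}{\rightarrow}\cdots$. We call $A\rightarrow A'$ a \underline{localization at $x$} if $x$ is invertible in
$H^0(A')$ and $x^{-1}A\rightarrow x^{-1}A'\simeq A'$ is an equivalence. In that case $C\otimes A\rightarrow C\otimes A'$ is a localization at
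$1\otimes x$.

We will also use the following fact (\cite{Top} 5.2.7.4). Let $E$ be an algebra in a monoidal category that is \underline{idempotent}, i.e.
$E\otimes E\rightarrow E$ is an equivalence. Then $E\otimes-$ is a localization functor, so
\begin{equation}\label{Idempotent}
    \Map(E\otimes X,X')\simeq\Map(X,X')\quad\text{whenever }X'\overset{\sim}{\rightarrow}E\otimes X'.
\end{equation}
The next lemma is standard.
\begin{lemma}\label{Localization}
    Let $A\rightarrow A'$ be a localization at $x$. For every $B$ the map $\Map(A',B)\rightarrow\Map(A,B)$ is the inclusion of the components on
    which $x$ becomes invertible. The algebra $A'$ is idempotent in $\Mod_A$, and restriction $\Mod_{A'}\rightarrow\Mod_A$ is fully faithful.
\end{lemma}
\textbf{Proof:}
    We have $A'\otimes_AM=x^{-1}M$. So $A'$ is idempotent, and $A'\otimes_A-$ is a localization of the category of left $A$-modules, whose local
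    objects are the modules on which $x$ is invertible. Passing from an $E_n$-algebra to its $\K$-linear presentable $E_{n-1}$-monoidal category
    of left modules is fully faithful (\cite{HA} 5.1.2.6). A monoidal functor factors through a monoidal localization in at most one way, and it
    does so exactly when its right adjoint takes values in local objects. For $B\otimes_A-$ this means that $x$ is invertible in $H^0(B)$.

    For $n=1$ the last claim holds because $A'\otimes A'^{\,\op}$ is idempotent over $A\otimes A^\op$. For $n\geq 2$ the category $\Mod_A$ is
    braided, so the objects local for $A'\otimes_A-$ form an $E_n$-monoidal category with unit $A'$ (\cite{HA} 2.2.1.9). Every $A'$-module is
    local, and therefore this category is $\Mod_{A'}$.
$\blacksquare$

\begin{lemma}\label{Push}
    Let $\phi:J\rightarrow J'$ be a functor, and let $\cW\rightarrow\cA$, $\cW\rightarrow\cB$ be morphisms in $\Alg^J$. Suppose that for each
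    $j\in J$ there is a class in $H^0((\phi_*\cW)(\phi j))$ at which both counits
        $$(\phi_*\cW)(\phi j)\rightarrow\cW(j),\qquad(\phi_*\cA)(\phi j)\rightarrow\cA(j)$$
    are localizations. Then for all $C\in\Alg$
        $$\Map_{\cW/}(C\otimes\cA,\cB)\simeq\Map_{\phi_*\cW/}(C\otimes\phi_*\cA,\phi_*\cB).$$
\end{lemma}
\textbf{Proof:}
    By adjunction the right hand side is the space of maps $C\otimes\phi^*\phi_*\cA\rightarrow\cB$ under $\phi^*\phi_*\cW$. By lemma
    \ref{Localization}, applied at each $j$, the pushout of $\cW\leftarrow\phi^*\phi_*\cW\rightarrow C\otimes\phi^*\phi_*\cA$ is $C\otimes\cA$.
$\blacksquare$

The idea of simplifying the indexing category by subdivision goes back to Gerstenhaber and Schack \cite{GS2}.
\begin{proposition}\label{Shape}
    For every small $\infty$-category $I$ there is a comparison functor $\Alg^I\rightarrow\Alg^P$.
\end{proposition}
\textbf{Proof:}
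    A fully faithful restriction functor is clearly a comparison functor. Every small $\infty$-category is a localization of a poset (\cite{Ker}
    tag 02MD), so we may assume that $I$ is a poset.

    Let $P^+=P\setminus\{\emptyset\}$. Let $Q$ be the set of pairs $(S,\sigma)$, where $S\in P^+$ and $\sigma:S\rightarrow I$ is order preserving,
    ordered by extension. Define $\lambda:Q\rightarrow I$ by $\lambda(S,\sigma)=\sigma(\max S)$.

    For $j\leq i$ the non-empty poset $\{q:j\leq\lambda q\leq i\}$ is weakly contractible. Indeed, on a finite part of it all sets $S$ lie in some
    $[m]$, and the inequalities
        $$(S,\sigma)\leq(S\cup\{m+1\},\sigma\cup(m+1\mapsto i))\geq(\{m+1\},i)$$
    contract that part. By Quillen's theorem A the functor $\{q:\lambda q\leq i\}\rightarrow I_{\leq i}$ is cofinal. Hence the counit
    $\lambda_!\lambda^*\rightarrow{\rm Id}$ of left Kan extension is an equivalence, and $\lambda^*$ is fully faithful.

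    Let $\rho:Q\rightarrow P^+$ forget $\sigma$. The poset $\{(T,\tau):S\subset T\}$ is a disjoint union of posets with least elements
    $(S,\sigma)$, so $(\rho_*\cA)(S)=\prod_\sigma\cA(S,\sigma)$. The counits are the projections, and these are localizations at idempotents of
    $\prod_\sigma\K$. By lemma \ref{Push}, with $\cW=\K$, the functor $\rho_*$ is a comparison functor. So is right Kan extension along
    $P^+\subset P$, whose counits are equivalences. Now compose the three functors.
$\blacksquare$

\subsection{Frames}\label{SubFrames}$\quad$\\
It remains to go from $P$ to a point. The following data do for $E_n$-algebras what triangular matrices do for associative ones.

\begin{definition}\label{Frame}
    A \underline{frame} consists of an $E_n$-algebra $W$, classes $u_N\in H^0(W)$ with $u_Nu_{N+1}=u_N$ for all $N\in\N$, and a functor
        $$(\N\times P)^\op\rightarrow\Alg_{W/},\qquad(N,S)\mapsto W_N(S),$$
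    satisfying three conditions.
    \begin{itemize}
    \item[(F1)] The maps $W_N(S)\rightarrow W_N(S\cap[N])$ are equivalences. The maps $W\rightarrow W_N([N])$ and $W_L(S)\rightarrow W_N(S)$, for
        $L\geq N$, are localizations at $u_N$.
    \item[(F2)] The maps $W_N(S)\otimes_WW_N(T)\rightarrow W_N(S\cap T)$ are equivalences.
    \item[(F3)] For $S\subset T$ in $P$ and $M\in\cV$ the complex
            $${\lim}_N\Hom_W(W_N(S),W_N(T)\otimes M)$$
        is zero if $S\neq T$. If $S=T$, the map from $M$ to it given by the identity of $W_N(T)$ is an equivalence.
    \end{itemize}
\end{definition}
The transition maps in (F3) are defined because, by (F1) and (\ref{Idempotent}), the modules $W_{N+1}(S)$ and $W_N(S)$ have the same maps to
$W_N(T)\otimes M$. For the same reason the limit in (F3) is the complex of maps from $W_\bullet(S)$ to $W_\bullet(T)\otimes M$ in the category of
towers $\cT:=(\Mod_W)^{\N^\op}$.

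Given a frame and $X\in\cV^P$ we put
\begin{equation}\label{Formula}
    \Phi_N(X):=\lim_{S\subset T\subset[N]}X(T)\otimes W_N(S),\qquad D(X):={\lim}_N\Phi_N(X).
\end{equation}
Arrows in the first limit enlarge $T$ and diminish $S$, so it is the end over the subsets of $[N]$. More precisely, we order the triples $(N,S,T)$
so that arrows may also diminish $N$, and define the tower $\Phi(X)$ as the right Kan extension of $X(T)\otimes W_N(S)$ along the projection to
$\N^\op$. Its $N$-th term is (\ref{Formula}), since the inclusion of the triples $(N,S,T)$ into the triples $(N',S,T)$ with $N'\leq N$ has a right
adjoint. Thus $\Phi$ and $D$ are lax $E_n$-monoidal, and the functors they induce on algebras are lax linear.

\begin{proposition}\label{FrameComparison}
    For every frame, $D:\Alg^P\rightarrow\Alg$ is a comparison functor.
\end{proposition}
\textbf{Proof:}
    Being lax monoidal, $\Phi$ takes values in modules over $\Phi(\K)$, which is a tower of algebras under $W$. So it lifts to a lax
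    $E_n$-monoidal functor $\Phi:\cV^P\rightarrow\cT$. We show that this functor preserves tensor products and is fully faithful, deduce the same
    full faithfulness for algebras, and then pass to the limit.

    \textbf{1. Generators:} For $R\in P$ let $\K_R$ be the diagram of algebras equal to $\K$ on the subsets of $R$ and to $0$ elsewhere. Then
        $$\K_R\otimes\K_{R'}=\K_{R\cap R'},\qquad\Hom(X,\K_R\otimes M)=\Hom(X(R),M).$$
    Suppose $X$ is supported on a finite downward closed set $\Sigma\subset P$, and $R$ is maximal in $\Sigma$. The fiber of
    $X\rightarrow\K_R\otimes X(R)$ is supported on $\Sigma\setminus\{R\}$. By induction $X$ is a finite extension of diagrams $\K_R\otimes M$ with
    $R\in\Sigma$.

    The functor $\Phi_N$ is a finite limit, so it commutes with colimits and with $-\otimes M$. It does not distinguish $X$ from
    $X\otimes\K_{[N]}$. The natural map $W_N(R)\rightarrow\Phi_N(\K_R)$ is an equivalence, by (F1) and the Yoneda lemma for ends. Therefore the
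    following two statements need only be checked on the diagrams $\K_R$, where they are (F2) and (F1):
    \begin{equation}\label{Monoidal}
        \Phi_N(X)\otimes_W\Phi_N(X')\simeq\Phi_N(X\otimes X'),
    \end{equation}
    \begin{equation}\label{Invert}
        u_N^{-1}\Phi_L(X)\simeq\Phi_N(X)\quad\text{for }L\geq N.
    \end{equation}

    \textbf{2. Full faithfulness on modules:} We claim that
        $$\Hom(X,X')\rightarrow\Hom_\cT(\Phi X,\Phi X')$$
    is an equivalence. We have $X'=\lim_mX'\otimes\K_{[m]}$, and $\Phi$ preserves this limit, because after applying $\Phi_N$ the tower is
    constant for $m\geq N$. By step 1 we may then assume $X'=\K_T\otimes M$.

    By (\ref{Monoidal}) the algebra $\Phi(\K_T)$ is idempotent in $\cT$. Hence, by (\ref{Idempotent}), neither side changes when $X$ is replaced
    by $\K_T\otimes X$. Both sides take colimits in $X$ to limits, so we may assume $X=\K_S$ with $S\subset T$. Now the claim is (F3).

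    \textbf{3. Full faithfulness on algebras:} For $r\geq 1$ the maps
        $$\Map(X_1\otimes\dots\otimes X_r,X')\rightarrow\Map_\cT(\Phi X_1\otimes\dots\otimes\Phi X_r,\Phi X')$$
    are equivalences by (\ref{Monoidal}) and step 2. The same holds for $r=0$, by step 2 and (\ref{Idempotent}) for the idempotent algebra
    $\Phi(\K)$. So $\Phi$ is a fully faithful map of $\infty$-operads over $E_n$, and it induces a fully faithful functor from $\Alg^P$ to towers
    of algebras under $W$.

    Since $W\rightarrow\Phi_N(\K)$ is a localization, maps under $W$ between such towers are the same as maps under $\Phi(\K)$. Also
    $C\otimes\Phi\cA\simeq\Phi(C\otimes\cA)$. Thus $\Phi:\Alg^P\rightarrow\Alg^{\N^\op}$ is a comparison functor.

    \textbf{4. The limit:} We claim that $D\cA\rightarrow\Phi_N\cA$ is a localization at $u_N$, for every $\cA$. For $L>N$ let $F_L$ be the fiber
    of $\Phi_L\cA\rightarrow\Phi_{N+1}\cA$. By (\ref{Invert}) each element of $H^*(F_L)$ is killed by a power of $u_{N+1}$. As
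    $u_N=u_Nu_{N+1}^j$ for all $j$, the class $u_N$ acts by zero on $H^*(F_L)$. By the Milnor exact sequence $u_N^2$ acts by zero on the
    cohomology of $\lim_LF_L$, which is the fiber of $D\cA\rightarrow\Phi_{N+1}\cA$. Hence
        $$u_N^{-1}D\cA\simeq u_N^{-1}\Phi_{N+1}\cA\simeq\Phi_N\cA.$$
    Now lemma \ref{Push}, for the projection of $\N^\op$ to a point and $\cW=\Phi(\K)$, gives
        $$\Map_{\Phi\K/}(C\otimes\Phi\cA,\Phi\cB)\simeq\Map_{D\K/}(C\otimes D\cA,D\cB).$$
    Together with step 3 this proves the proposition.
$\blacksquare$

\section{Diagram algebras}\label{SectionDiagram}
\subsection{Triangular matrices}\label{SubMatrices}$\quad$\\
We begin with $n=1$, where the frame is the classical incidence algebra.

Let $\Lambda$ be the span of the matrix units $e_{00},e_{10},e_{11}$, and let $\Lambda\rightarrow\K$ be the coefficient of $e_{00}$. The
bimodules $\Lambda$ and $\K$ have projective resolutions
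    $$\Lambda e_{11}\otimes e_{00}\Lambda\rightarrow(\Lambda e_{00}\otimes e_{00}\Lambda)\oplus(\Lambda e_{11}\otimes e_{11}\Lambda),\qquad
    \Lambda e_{11}\otimes e_{00}\Lambda\rightarrow\Lambda e_{00}\otimes e_{00}\Lambda.$$
Mapping them to $\Lambda$ gives surjections $\K^2\rightarrow\K$ and $\K\rightarrow\K$. So
\begin{equation}\label{Lambda}
    \Hom_\Lambda(\Lambda,\Lambda)=\K,\qquad\Hom_\Lambda(\K,\Lambda)=0.
\end{equation}

\begin{proposition}\label{FrameOne}
    For $n=1$ a frame exists.
\end{proposition}
\textbf{Proof:}
    Let $W=\prod_{R\subset R'}\K e_{R'R}$, where $R,R'\in P$, with matrix multiplication. Put $e_S=\sum_{R\subset S}e_{RR}$. Then $(1-e_S)W$ is a
    two-sided ideal. The quotient $W(S)$ is isomorphic to $\Lambda^{\otimes S}$ as an algebra, and to $e_SW$ as a right module, so it is the
    localization of $W$ at $e_S$. Put $u_N=e_{[N]}$ and $W_N(S)=W(S\cap[N])$. Conditions (F1) and (F2) follow from $e_SW(T)\cong W(S\cap T)$.

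    For $T\subset[N]$ the tower in (F3) is constant, and by lemma \ref{Localization} its terms can be computed over $W(T)$. Tensoring the
    resolutions above we find that they are
        $$\Hom_\Lambda(\Lambda,\Lambda)^{\otimes S}\otimes\Hom_\Lambda(\K,\Lambda)^{\otimes(T\setminus S)}\otimes M.$$
    So (F3) follows from (\ref{Lambda}).
$\blacksquare$

For $I=\Delta^1$ one can use, in place of proposition \ref{Shape}, right Kan extension along $\{\emptyset,\{1\}\}\subset P$, which is extension
by zero. Then (\ref{Formula}) becomes
    $$D(A\rightarrow B)=A\times_B(B\otimes\Lambda),\qquad D\K=\Lambda,$$
and we recover the algebra (\ref{Matrices}).

\subsection{Weyl algebras and their modules}\label{SubWeyl}$\quad$\\
In this subsection and the next one $n\geq 2$. We define the algebras from which the frame is made, and compute maps between their localizations.

The operad of chains on little $n$-discs, including its operation of arity zero, is quasi-isomorphic over $\Q$ to the operad of unital Poisson
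algebras with bracket of degree $1-n$ (\cite{FW} theorem B$'$). Algebras and modules in $\cV$ are presented by dg algebras and dg modules over
their cofibrant models (\cite{Hin}). We fix a formality equivalence, and regard dg Poisson algebras as $E_n$-algebras. No compatibility of this
equivalence with tensor products of algebras will be needed.

Let $K$ be a dg commutative algebra that is free as a graded algebra on a given set of generators, some of which may be inverted. Assume that each
generator occurs in the differentials of only finitely many generators. Then the derivations that vanish on all but finitely many generators form a
dg Lie algebra and a dg $K$-module $\Theta(K)$.
\begin{definition}
    The \underline{Weyl algebra} of $K$ is $\Weyl(K):=\Sym_K(\Theta(K)[1-n])$, with the Schouten bracket.
\end{definition}
This is the Poisson form of the Weyl $n$-algebras of \cite{Ma}. We use it for Koszul complexes
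    $$K=O[\eta_j],\qquad O=\K[z_a],\qquad d\eta_j=f_j\in O,$$
where $z_a$ has degree $0$ and $\eta_j$ has degree $-1$. Then $W=\Weyl(K)$ is $K[p_a,q_j]$, where $p_a$ and $q_j$ correspond to
$\partial/\partial z_a$ and $\partial/\partial\eta_j$, and
    $$dq_j=0,\qquad dp_a=\pm\sum_j\frac{\partial f_j}{\partial z_a}q_j.$$

Let $Y=\Spec H^0(K)$. For $g\in O$ the Poisson algebra $W[1/g]$ is a localization of $W$ at $g$. By lemma \ref{Localization} these localizations
form a presheaf of algebras under $W$ on the principal open subsets of $Y$. It is a sheaf, since $H^*(W[1/g])=H^*(W)[1/g]$. We denote its sections
over a quasi-compact open $U\subset Y$ by $W(U)$. They are computed by the finite \v Cech diagram of a principal cover, and hence
\begin{equation}\label{Intersection}
    W(U)\otimes_WW(U')\simeq W(U\cap U').
\end{equation}

For the rest of this subsection the $z_a$ and $\eta_j$ are finite in number, and the $f_j$ have rational coefficients. We write $\Diff$ for the dg
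algebra of differential operators.
\begin{lemma}\label{Modules}
    $\Mod_W$ is the derived category of dg modules over $\Diff(W)$.
\end{lemma}
\textbf{Proof:}
    The operadic enveloping algebra $\mathcal U(A)$ of a dg Poisson algebra $A$ is generated by multiplications and Hamiltonian operators. It is
    the enveloping algebra of the Lie-Rinehart algebra $\Omega^1_A[n-1]$. If $A$ is semi-free as a commutative algebra, then by the
    Poincar\'e-Birkhoff-Witt theorem (\cite{Ri}) it has an exhaustive filtration with associated graded $\Sym_A(\Omega^1_A[n-1])$.

    Let $W'\rightarrow W$ be a semi-free Poisson resolution. Both $W$ and $W'$ are semi-free commutative algebras, the second one on the Lie words
    in its generators. So the map is a quasi-isomorphism on $\Omega^1$ and on its symmetric powers, and therefore
    $\mathcal U(W')\rightarrow\mathcal U(W)$ is a quasi-isomorphism. Finally the bracket identifies $\Omega^1_W[n-1]$ with the derivations of $W$,
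    so $\mathcal U(W)=\Diff(W)$.
$\blacksquare$

Let $\pi^*\cE:=W\otimes_O\cE$ be the usual inverse image functor from complexes of $\Diff(O)$-modules to dg $\Diff(W)$-modules. The next lemma is
a form of Kashiwara's equivalence. It rests on two known ideas: Poisson cohomology of a symplectic manifold is de Rham cohomology (\cite{Li}), and
the completed derived de Rham complex of a closed embedding is the formal completion (see \cite{Bh}).
\begin{lemma}\label{Kashiwara}
    If the cohomology of $\cE'$ is supported on $Y$, then for all $\cE$
        $$\Hom_{\Diff(O)}(\cE',\cE)\simeq\Hom_{\Diff(W)}(\pi^*\cE',\pi^*\cE).$$
\end{lemma}
\textbf{Proof:}
    The complexes supported on $Y$ are generated under colimits and shifts by $\Diff(O)\otimes_OK$, and the finite free $O$-complex $K$ is
    self-dual up to a shift. So it is enough to show that the unit of adjunction
    \begin{equation}\label{Unit}
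        \cE\rightarrow\Hom_{\Diff(W)}(\pi^*\Diff(O),\pi^*\cE),
    \end{equation}
    considered as a map of $O$-complexes, becomes an equivalence after $K\otimes_O-$.

    Let $\Theta'$ be the $O$-linear derivations of $W$. The Spencer complex
        $$\Diff(W)\otimes_W\Sym_W(\Theta'[1])$$
    is a semi-free resolution of $\pi^*\Diff(O)$. To see this, filter by the order of the operator plus the symmetric degree: the graded pieces
    are finite Koszul resolutions. The resolution respects right multiplication by $O$. Hence the target of (\ref{Unit}) is the completed relative
    de Rham complex
        $$\prod_{s\geq 0}\Omega^s_{W/O}\otimes_O\cE,\qquad\Omega^s=\Sym^s(\Omega^1[-1]).$$

    The Euler vector field counting the variables $p_a$, $q_j$ commutes with the differential of $W$. By Cartan's formula its Lie derivative is
    null-homotopic, and it is invertible on the part of positive weight in each factor of the product. So we may replace $W$ by its part of weight
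    zero, which is $K$.

    Let $t_j$ be the de Rham differential of $\eta_j$. It has total degree $0$, and what remains is the Koszul complex of the elements $f_j+t_j$
    acting on the power series $\cE[[t]]$. After tensoring with $K$ we get the Koszul complex of the elements $f_j$, $f_j+t_j$. It is isomorphic
    to that of the elements $f_j$, $t_j$, which maps quasi-isomorphically to $K\otimes_O\cE$ by putting $t=0$. This map is left inverse to the one
    induced by (\ref{Unit}).
$\blacksquare$

\begin{proposition}\label{Betti}
    Let $U'\subset U\subset Y$ be open subsets defined over $\Q$. There is a complex $H(U,U')$ of $\Q$-spaces such that, for all $M\in\cV$,
        $$\Hom_W(W(U'),W(U)\otimes M)\simeq H(U,U')\otimes_\Q M,$$
    and $H(U,U')\otimes_\Q\CC$ computes the singular cohomology of the pair $(U(\CC),U(\CC)\setminus U'(\CC))$. These identifications commute with
    intersecting $U$, $U'$ with a smaller open set. For $U'=U$ the identity map corresponds to the class $1$.
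\end{proposition}
\textbf{Proof:}
    Let $O_U$ be the local cohomology complex of $O$ along the locally closed subset $U$ of $\Spec O$. Thus $O_U=R\Gamma_YR\Gamma(G,O)$, for an open
    $G$ with $G\cap Y=U$. Since each $W[1/f_j]$ is acyclic, $\pi^*$ takes $O_U\rightarrow R\Gamma(G,O)$ to an equivalence. Comparing \v Cech
    complexes we get $\pi^*O_U\simeq W(U)$. By lemmas \ref{Modules} and \ref{Kashiwara} the complex in question is
    $\Hom_{\Diff(O)}(O_{U'},O_U\otimes M)$.

    The complexes $O_U$, $O_{U'}$ are defined over $\Q$, and have bounded regular holonomic cohomology. In particular they are perfect over
    $\Diff(O)$. So this $\Hom$ commutes with $-\otimes M$ and with extension of the ground field, and we define $H(U,U')$ as
    $\Hom_{\Diff(O)}(O_{U'},O_U)$ computed over $\Q$.

    Over $\CC$ the solution functor is contravariant and fully faithful on regular holonomic complexes, and takes $O_U$ to the extension by zero
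    $\CC_U$ of the constant sheaf on $U(\CC)$ (the Riemann-Hilbert correspondence, \cite{HTT} chapter 7). So
    $H(U,U')\otimes\CC\simeq\Hom(\CC_U,\CC_{U'})=R\Gamma(U(\CC),\CC_{U'})$, which is the cohomology of the pair. All the identifications are induced
    by functors, and this gives the last two claims.
$\blacksquare$

\subsection{An infinite chain of affine spaces}\label{SubChain}$\quad$\\
We now choose the equations $f_j$ so that the cohomology in proposition \ref{Betti} vanishes in the limit.

Take variables $u_i$ for $i\geq 1$, and $x_{v,i}$ for $1\leq v\leq i$. Give $u_{i+1}$ and $x_{1,i},\dots,x_{i,i}$ the \underline{level} $i$, and
give $u_1$ the level $0$. To each variable $z$ of positive level assign a \underline{rest value} $c_z$: it is $1$ for $u_{i+1}$ and $x_{i,i}$, and
$0$ for $x_{v,i}$ with $v<i$. Let $K$ be the Koszul complex with
\begin{equation}\label{Equations}
    d\eta_z=u_i(z-c_z),\qquad z\text{ of level }i\geq 1.
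\end{equation}
Each variable occurs in finitely many of these equations. Put $W=\Weyl(K)$ and $Y=\Spec H^0(K)$. The equation for $z=u_{N+1}$ gives
$u_Nu_{N+1}=u_N$ in $H^0(W)$.

Let $K_N\subset K$ be generated by the $z$ and $\eta_z$ of level less than $N$. We identify $Y_N=\Spec H^0(K_N)$ with the closed subscheme of $Y$
on which all variables of level at least $N$ have their rest values. Let $U_N\subset Y$ be the open subscheme $u_N\neq 0$. On $U_N$ the variables
of level $N$ are at rest, in particular $u_{N+1}=1$, and by induction so are those of all higher levels. Therefore
    $$U_N\subset Y_N\subset U_{N+1}.$$

Write $x_v$ for the vector $(x_{v,i})_{i\geq v}$, and for $S\in P$ put
    $$Y(S):=\{y\in Y:x_v(y)\neq 0\text{ for all }v\notin S\},\qquad U_N(S):=U_N\cap Y(S).$$
On $Y_N$ we have $x_{v,v}=1$ for $v\geq N$. So $U_N(S)$ is a quasi-compact open set that depends only on $S\cap[N]$, and $U_N([N])=U_N$. We define
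    $$W_N(S):=W(U_N(S)).$$

The first lemma reduces computations over $U_L$ to finitely many variables.
\begin{lemma}\label{Finite}
    The Poisson algebras $W[1/u_L]$ and $\Weyl(K_L)[1/u_L]$ are quasi-isomorphic under $K_L[1/u_L]$.
\end{lemma}
\textbf{Proof:}
    Let $K'$ be obtained from $K$ by inverting all $u_i$ with $i\geq L$. These elements are already invertible in the cohomology of $W[1/u_L]$, so
    $W[1/u_L]\rightarrow\Weyl(K')$ is a quasi-isomorphism.

    For $z$ of level $i\geq L$ replace the generator $\eta_z$ by $\eta'_z=\eta_z/u_i$. Each level is finite, so this does not change
    $\Theta(K')$. Now $d\eta'_z=z-c_z$, and $K'=K_L[1/u_L]\otimes E$, where $E$ is generated by these $z$, $\eta'_z$ and by the $u_i^{-1}$ with
    $i>L$. Accordingly, as dg Poisson algebras,
        $$\Weyl(K')=\Weyl(K_L)[1/u_L]\otimes\Weyl(E).$$
    We have $E\simeq\K$. The $E$-module $\Theta(E)$ is contractible, since the differential takes $\partial/\partial z$ to
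    $\pm\partial/\partial\eta'_z$. So $\Weyl(E)\simeq\K$, and the inclusion of the first factor is a quasi-isomorphism.
$\blacksquare$

The second lemma is about the spaces of complex points.
\begin{lemma}\label{Null}
    Let $T\subset[N-1]$, and let $B$ be either $Y(T)$, or $Y(T)\setminus Y(S)$ for some $S\subsetneq T$. Then $Y_N\cap B$ is not empty, and its
    inclusion into $Y_{N+1}\cap B$ is null-homotopic.
\end{lemma}
\textbf{Proof:}
    On $Y_N$ scale $u_1$ to zero, then $u_2$, and so on up to $u_N$. This preserves the equations (\ref{Equations}): once $u_{i-1}=0$, the equation
    $u_{i-1}(u_i-1)=0$ holds automatically, and the other equations involving $u_i$ are homogeneous in it. The coordinates $x_{v,i}$ do not move,
    and at the end they are subject to no equations. So projection to these coordinates is a homotopy equivalence
        $$Y_N\cap B\rightarrow\Gamma_N\times\prod_{v<N,\ v\notin T}(\CC^{N-v}\setminus 0).$$
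    Here $\Gamma_N$ is either $\prod_{v\in T}\CC^{N-v}$, or the union of its subspaces $x_v=0$ for $v\in T\setminus S$. In both cases it is a
    non-empty cone, hence contractible.

    Under these equivalences the inclusion into $Y_{N+1}\cap B$ is the product of $\Gamma_N\rightarrow\Gamma_{N+1}$, of the coordinate inclusions
    $\CC^{N-v}\setminus 0\rightarrow\CC^{N+1-v}\setminus 0$, and of the inclusion of the point $x_{N,N}=1$ into $\CC\setminus 0$. Each factor is
    null-homotopic.
$\blacksquare$

\begin{proposition}\label{FrameHigher}
    For $n\geq 2$ the algebra $W$, the classes $u_N$ and the algebras $W_N(S)$ form a frame.
\end{proposition}
\textbf{Proof:}
    For $L\geq N$ we have $U_N(S)=U_L(S)\cap\{u_N\neq 0\}$, which gives (F1). Condition (F2) is (\ref{Intersection}).

    Fix $S\subset T$ and put $H_N=\Hom_W(W_N(S),W_N(T))$. Let $\overline H_N$ be $H_N$ if $S\neq T$, and the cone of $\K\rightarrow H_N$ if $S=T$.
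    By lemmas \ref{Localization} and \ref{Finite}, the part $N\leq L$ of the tower in (F3) can be computed over $\Weyl(K_L)$, where proposition
    \ref{Betti} applies. So this tower is $H_N\otimes M$. It is enough to show that $\overline H_{N+4}\rightarrow\overline H_N$ is zero on
    cohomology for large $N$, because then $\lim_N(\overline H_N\otimes M)=0$ by the Milnor sequence. By proposition \ref{Betti} this can be checked
    on singular cohomology.

    Let $T\subset[N-1]$, and let $B$ be as in lemma \ref{Null}. Since $U_N\subset Y_N\subset Y_{N+1}\subset U_{N+2}$, restriction from
    $U_{N+2}\cap B$ to $U_N\cap B$ is zero on reduced cohomology. This settles the case $S=T$. For $S\neq T$ put $B=Y(T)$ and
    $B'=Y(T)\setminus Y(S)$, and use the exact sequences
        $$\widetilde H^{j-1}(U_N\cap B')\rightarrow H^j(U_N\cap B,U_N\cap B')\rightarrow\widetilde H^j(U_N\cap B).$$
    A class of the pair at stage $N+4$, restricted to stage $N+2$, has zero image on the right. So it comes from the left, and it vanishes at stage
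    $N$.
$\blacksquare$

\subsection{The comparison theorem}\label{SubMain}$\quad$\\
We can now put the pieces together. One more notion is needed for the statement.

For $\cA_0\rightarrow\cA$ and a local dg Artin algebra $R$, consider the $R$-linear automorphisms of $R\otimes\cA$ under $R\otimes\cA_0$, equipped
with an identification of their reduction to $\K$ with the identity. They form a formal group. By the \underline{deformation Lie algebra} of
$\cA$ relative to $\cA_0$ we mean the dg Lie algebra of this group (see \cite{DAG} theorem 2.0.2, and \cite{Fa2}). Its underlying complex is
$\Def(\cA/\cA_0)[n]$.

\begin{theorem}\label{Main}
    Let $\K$ be a field of characteristic zero, let $n\geq 1$, and let $I$ be a small $\infty$-category. There is a functor
    $D:\Alg^I\rightarrow\Alg$ with the following properties, for every $I$-diagram $\cA$ of $E_n$-algebras.
    \begin{itemize}
    \item[1.] $Z(\cA)\simeq Z(D\cA)$ as $E_{n+1}$-algebras. For every morphism $\cA\rightarrow\cB$ we have $Z(\cA,\cB)\simeq Z(D\cA,D\cB)$ as
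        $E_n$-algebras.
    \item[2.] $\Def(\cA)\simeq\Def(D\cA/D\K)$ as non-unital $E_{n+1}$-algebras. With a unit adjoined, $\Def(\cA)$ is also the full Hochschild
        complex of a single $E_n$-algebra.
    \item[3.] The induced functor $\Alg^I\rightarrow\Alg_{D\K/}$ is fully faithful.
    \item[4.] The deformation Lie algebra of $\cA$ is equivalent to that of $D\cA$ relative to $D\K$.
    \end{itemize}
    For $n=1$ and $I=\Delta^1$ one can take for $D$ the diagram algebra (\ref{Matrices}).
\end{theorem}
\textbf{Proof:}
    A frame exists by propositions \ref{FrameOne} and \ref{FrameHigher}. Let $D$ be the composite of the functors of propositions \ref{Shape} and
    \ref{FrameComparison}. By lemma \ref{Preserve} it is a comparison functor, and the same lemma gives part 1 and the first claim of part 2. Part
    3 is (\ref{Comparison}) for $C=\K$.

    Add an initial object to $I$, and extend $\cA$ to a diagram $\cA^+$ with value $\K$ there. As in (\ref{Arrow}) we have
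    $Z(\cA^+)\simeq\K\times_{\lim\cA}Z(\cA)$. Restriction to $\Delta^1\times I$ maps the augmented $E_{n+1}$-algebra $Z(\cA^+)\rightarrow\K$ to
    $Z([\K\rightarrow\cA])\rightarrow Z(\K)$. It is an equivalence on fibers, both of which are the fiber of $Z(\cA)\rightarrow\lim\cA$. So
    $\K\oplus\Def(\cA)\simeq Z(\cA^+)$, and part 1 for $\cA^+$ finishes part 2.

    Let $R$ be a local dg Artin algebra. The $R$-linear algebras are the modules over the monoid $R$ in $\Alg$, so the lax linear functor $D$
    preserves them, naturally in $R$. On underlying complexes $D$ is exact, and $R$ is finite dimensional, so $R\otimes D\cA\simeq D(R\otimes\cA)$.
    We get a homomorphism of the two formal groups. On underlying spaces it is the map of fibers over the identity induced by
        $$\Map(\cA,R\otimes\cA)\rightarrow\Map_{D\K/}(D\cA,D(R\otimes\cA)),$$
    which is an equivalence by part 3. This proves part 4. The last sentence of the theorem was shown in subsection \ref{SubMatrices}.
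$\blacksquare$

The base $D\K$ in part 2 cannot be dropped, already for the algebra (\ref{Matrices}). The deformation complex of the identity of $\K$ is acyclic,
while $\Lambda$ has non-zero derivations. So the comparison of \cite{Bor} is to be understood either with the cochains of arity zero included, as
in part 1, or relative to $\Lambda$, as in part 2.

For $n=1$ the diagram algebra of a morphism of ordinary algebras is an ordinary algebra. For larger $n$ no construction can have this property.
\begin{proposition}
    Let $n\geq 2$, and let $\cA$ be the morphism $\K\rightarrow\K[x]$, with $x$ of degree $0$. If an $E_n$-algebra $A$ has cohomology in finitely
    many degrees, all non-positive, then the complexes $Z(A)$ and $Z(\cA)$ are not quasi-isomorphic.
\end{proposition}
\textbf{Proof:}
    Let $A\neq 0$ be such an algebra, with lowest cohomology in degree $-m$. It has a cofibrant model generated in non-positive degrees, and as a
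    module of coefficients it may be truncated to degrees $\geq-m$. So $R\Der(A,A)$ lies in degrees $\geq-m$. Since $n\geq 2$, the sequence
    (\ref{Francis}) gives $H^{-m}(Z(A))\cong H^{-m}(A)$.

    On the other hand $Z(\cA)=\K\oplus R\Der(\K[x],\K[x])[-n]$. Its cohomology is zero in negative degrees and is $\K$ in degree $0$. In degree $n$
    it is the non-zero space of derivations of $\K[x]$. If $Z(A)\simeq Z(\cA)$, it follows that $m=0$ and $A\simeq\K$. But $Z(\K)=\K$, a
    contradiction.
$\blacksquare$

Characteristic zero is not used in the construction of comparison functors in section \ref{SectionComparison}, nor in subsection
\ref{SubMatrices}. It is essential for the frame of proposition \ref{FrameHigher}, through formality and the Poincar\'e lemma. We do not know
whether diagram algebras exist for $n\geq 2$ in positive characteristic.

\end{document}
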